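# How Hard Are Monomial Symmetric Polynomials?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $m_\lambda(x_1,\dots,x_n)$ be a monomial symmetric polynomial of degree $d$ whose exponents take $t$ distinct values with multiplicities $w_j$, and put $H=\sum_j\log_2(w_j+1)$. Dynamic programming computes $m_\lambda$ with $2^H\operatorname{poly}(n,d)$ operations. We prove a nearly matching hardness result: every permanent with $H^{1-o(1)}$ nonzero entries reduces to $m_\lambda$, provided that $n\ge\min\{d,t^C\}$ for an absolute constant $C$. If sparse permanents need circuits of nearly exponential size, then the complexity of $m_\lambda$ is $2^{H^{1-o(1)}}$ up to polynomial factors, and tractability ends at $H=\log^{1+o(1)}(n+d)$.

We also prove a parameterized dichotomy with no condition on the number of variables. Every collection of exponent sets of unbounded size gives a family that is $\mathsf{VW}[1]$-hard for the parameter $t$. These results answer the questions of Bläser, Curticapean, Dutta and Jindal on lower bounds and fixed-parameter tractability for subpolynomially many distinct parts.

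## 1 Introduction.

The classical bases of the ring of symmetric polynomials differ greatly in computational cost. Products of elementary symmetric polynomials have small formulas, Schur polynomials are determinants, and the monomial basis contains polynomials as hard as the permanent. This paper asks for the cost of each individual element of the monomial basis. We measure cost by $L(f)$, the least size of an arithmetic circuit over $\mathbb C$ that computes $f$.

**Monomial symmetric polynomials.** Let $\lambda$ be a partition of $d\ge1$, padded with zeros to length $n$. Then $m_\lambda(x_1,\dots,x_n)$ is the sum of all monomials whose exponent vector is a rearrangement of $\lambda$. We call the distinct entries of the padded vector the *exponents* of $\lambda$, and we write $t$ for their number. Let $w_j$ be the multiplicity of the exponent $j$, and define
$$H=\sum_j\log(w_j+1).$$
All logarithms are binary. Thus $2^H$ counts the sub-multisets of $\lambda$, and $t\le H$.

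### 1.1 Complexity of Symmetric Polynomials.

**Unconditional lower bounds.** Superpolynomial bounds for explicit families are known only in restricted models. A well-known example is the bound of Nisan and Wigderson [NW96] for homogeneous depth-three circuits computing elementary symmetric polynomials.

**Conditional lower bounds.** Bläser and Jindal [BJ19] showed that a symmetric polynomial is as hard as its expression in elementary symmetric polynomials, which yields $\mathsf{VNP}$-complete symmetric families. Chaugule et al. [CKL+23] showed that small formulas for Schur polynomials would give small formulas for the determinant.

**Known results for monomial symmetric polynomials.** Curticapean, Limaye and Srinivasan [CLS22] found the first $\mathsf{VNP}$-complete family. The closest work to ours is by Bläser, Curticapean, Dutta and Jindal [BCDJ26]. For $n\ge d$, they reduce the perfect matching polynomial on $\Omega(\sqrt t)$ vertices to $m_\lambda$. This proves $\mathsf{VNP}$-completeness when $t$ grows polynomially, while bounded $t$ gives small circuits.

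They ask what happens in between, and whether $m_\lambda$ is fixed-parameter tractable in $t$. For immanants, the corresponding range was classified by Curticapean [Cur21]. The reduction of [BCDJ26] gains nothing from large multiplicities, and it guarantees only instances of complexity $2^{O(\sqrt t)}$. It therefore gives no lower bound for $t\le\log^2 n$.

### 1.2 Our Results.

We write $f\le_c m_\lambda$ if $f$ has a circuit of size $(n+d)^{O(1)}$ with oracle gates for $m_\lambda$, where the constant is absolute. For a graph $G$, the perfect matching polynomial $\operatorname{PerfMatch}(G)$ has one variable per edge. For bipartite $G$, it is the permanent of a matrix with a prescribed pattern of zeros.

**Theorem 1.1.** *There is an absolute constant $C$ such that, if $n\ge\min\{d,t^C\}$, then*
$$\operatorname{PerfMatch}(G)\le_c m_\lambda$$
*for every bipartite graph $G$ with at most $H/2^{C\sqrt{\log t}}$ edges.*

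The condition on $n$ holds automatically when $t=n^{o(1)}$. Since $H\ge t$, the theorem contains the $\mathsf{VNP}$-hardness result of [BCDJ26], and the graph may now have $H^{1-o(1)}$ vertices instead of $\sqrt t$. The following folklore bound limits any further improvement.

**Proposition 1.2.** $L(m_\lambda)\le 2^H(n+d)^{O(1)}$.

Theorem 1.1 is unconditional, and it transfers any lower bound for sparse permanents to $m_\lambda$. We state the consequence under the following assumption.

**Sparse Permanent Hypothesis.** *For every $\varepsilon>0$ and all large $m$, some bipartite graph $G$ with at most $m$ edges has $L(\operatorname{PerfMatch}(G))\ge 2^{m^{1-\varepsilon}}$.*

Under the generalized Riemann hypothesis, it follows from the same Boolean circuit lower bound for #3SAT (Appendix B). It asks for less than $2^{\Omega(m)}$. None of our results depends on the exponential time hypothesis, on whose status see [MIT26].

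**Corollary 1.3.** *Assume the Sparse Permanent Hypothesis. If $n\ge\min\{d,t^C\}$, then*
$$L(m_\lambda)\ge 2^{H^{1-o(1)}}/(n+d)^{O(1)}\qquad\text{as }H\to\infty.$$
*Hence a $p$-family $(f_\nu)$ of such polynomials lies in $\mathsf{VP}$ if $H=O(\log\nu)$. It lies outside $\mathsf{VP}$ if $H\ge\log^{1+\varepsilon}\nu$ for some $\varepsilon>0$ and infinitely many $\nu$.*

Large multiplicities allow a stronger reduction. For a graph $F$ without isolated vertices and with oriented edges, and for $N\ge2$, let
$$\operatorname{CSP}_{F,N}=\sum_{\sigma:V(F)\to\{0,\dots,N-1\}}\ \prod_{uv\in E(F)}X_{uv,\sigma(u),\sigma(v)}.$$

**Theorem 1.4.** *There is an absolute constant $C$ such that, if $k$ exponents of $\lambda$ have multiplicity at least $(tN)^C$, then $\operatorname{CSP}_{F,N}\le_c m_\lambda$ for every $F$ with at most $k/2^{C\sqrt{\log k}}$ edges.*

This gives a dichotomy in terms of the parameterized classes $\mathsf{VFPT}$ and $\mathsf{VW}[1]$ of Bläser and Engels [BE19].

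**Corollary 1.5.** *Assume $\mathsf{VFPT}\ne\mathsf{VW}[1]$.*

1. *Let $\mathcal A$ be any collection of finite sets of nonnegative integers, and consider all $m_\lambda$ whose set of exponents belongs to $\mathcal A$. If the sets in $\mathcal A$ have bounded size, these polynomials have circuits of size $(n+d)^{O(1)}$. Otherwise they have no circuits of size $\phi(t)(n+d)^{O(1)}$, for any function $\phi$.*
2. *Let $(f_\nu)$ be a $p$-family of monomial symmetric polynomials with $t=\nu^{o(1)}$. If, for some $\varepsilon>0$, the number of exponents of multiplicity at least $\nu^\varepsilon$ tends to infinity, then $(f_\nu)\notin\mathsf{VP}$.*

So the number of distinct parts does not determine the complexity in the intermediate regime. In $n$ variables, the partition $(\lfloor\log n\rfloor,\dots,2,1)$ is easy. The partition that repeats each of $1,\dots,\log^*n$ about $\sqrt n$ times is hard.

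### 1.3 Proof Ideas.

The polynomial $m_\lambda$ is a coefficient of $\prod_i(1+\sum_{j>0}y_jx_i^j)$, where the variable $y_j$ marks the exponent $j$. Such a product sees a pair $y_ay_b$ through the sum $a+b$, and earlier reductions use Sidon sets to tell all pairs apart. Our proof has three ingredients.

- **Unique sums.** A Sidon subset can be as small as $\sqrt t$, but a sparse graph needs unique sums only along its edges. We show that any $k$ integers support all graphs of size $k^{1-o(1)}$ in this sense, as minors.
- **Rescaling.** We want to suppress unwanted exponents by rescaling the $y_j$, although these are not inputs of $m_\lambda$. We recover the rescaled expression from a power series that is a known factor times a polynomial of low degree. Only the first few coefficients are needed, so the required number of spare variables depends neither on $d$ nor on the unwanted multiplicities.
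- **Large domains.** We rescale $y_j$ by $\delta^{j^2}$ and let $\delta\to0$. Each factor of the product then sees only two neighbouring exponents. Products of such factors give arbitrary binary forms, and these turn an exponent of large multiplicity into a summation variable with a large domain.

### 1.4 Organization of the Paper.

Section 2 collects tools. Section 3 constructs graphs with unique sums, and Section 4 proves the rescaling lemma. Sections 5 and 6 treat small and large multiplicities, and Section 7 combines them. Section 8 lists open problems. Routine proofs are in Appendix A.

## 2 Preliminaries.

We write $(w)_i=w(w-1)\cdots(w-i+1)$. "Polynomial" size or degree means $(n+d)^{O(1)}$. In bounds of the form $k/2^{C\sqrt{\log k}}$, the constant $C$ is taken so large that we may assume $k$ exceeds any fixed threshold.

### 2.1 Reductions.

The next lemma is standard. Part (b) is division elimination [Str73], and part (c) is the method of [BJ19].

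**Lemma 2.1.** *Let $f$ and $f'$ have polynomial degree and polynomially many variables, and let $f'\le_c m_\lambda$. Then $f\le_c m_\lambda$ in each of the following cases.*

- *(a) The polynomial $f$ is a coefficient in $\delta$ of $f'(q)$, where the entries of $q$ are Laurent polynomials in $\delta$ with polynomial degree and polynomial-size coefficients. This includes the homogeneous components of $f'$.*
- *(b) The polynomial $f$ is a Laurent monomial times $f'(x_1,x_2,\dots)$ or times $f'(1/x_1,1/x_2,\dots)$.*
- *(c) We have $f'=f\circ q$ for a polynomial map $q:\mathbb C^m\to\mathbb C^m$ that has dense image and polynomial size and degree.*

**Lemma 2.2.** *Let $a<b$ be exponents of $\lambda$. Delete all entries outside $[a,b]$. Then replace every remaining entry $j$ by $j-a$, or replace every one by $b-j$. The monomial symmetric polynomial of the resulting vector reduces to $m_\lambda$.*

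*Proof.* If $p$ entries are smaller than $a$, set $p$ variables to $\delta$. The lowest coefficient in $\delta$ is a positive multiple of the polynomial of the remaining entries. The highest coefficient removes the entries above $b$ in the same way. Now apply Lemma 2.1(b). ∎

### 2.2 Matching Polynomials.

Two familiar operations preserve $\operatorname{PerfMatch}$ when the new edges have weight $1$. An *odd subdivision* replaces edges by paths of odd length. A *split* replaces a vertex by a path with two edges and distributes the old edges between its two ends. Both preserve bipartiteness. Splits reduce the maximum degree to three and increase the number of edges by a constant factor. We discard graphs without perfect matchings, since their polynomial is zero.

### 2.3 Tools from Combinatorics.

A graph is an *$\alpha$-expander* if at least $\alpha|U|$ edges leave every set $U$ containing at most half of the vertices.

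**Theorem 2.3** ([CN19, Theorem 1.1 and Section 2]). *Let $\Gamma$ be an $\alpha$-expander with $v$ vertices and maximum degree at most $\Delta$, where $0<\alpha<1$.*

- *(a) For an absolute constant $c$, every graph $G$ with $|V(G)|+|E(G)|\le\frac{v}{c\log v}(\alpha/\Delta)^c$ is a minor of $\Gamma$.*
- *(b) After any $m$ edges are deleted, $\Gamma$ still contains an $\alpha/4$-expander with at least $v-4m/\alpha$ vertices.*

**Theorem 2.4** (Erdős [Erd65]). *Any $k$ positive integers contain a subset $S$ of size at least $k/3$ that is sum-free, meaning that $a+b\notin S$ for all $a,b\in S$.*

**Theorem 2.5** (Beneš; see [Lei92, Section 3.2]). *For $K=2^h\ge2$, there is a graph $\operatorname{Ben}_K$ with $2h+1$ layers of $K$ nodes and with $O(K\log K)$ edges such that the following holds. For every permutation $\pi$, one can find in polynomial time $K$ vertex-disjoint paths through the successive layers, joining each first-layer node $i$ to the last-layer node $\pi(i)$.*

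We also use a variant of the random dilation in [Erd65]. A *random hash* is the map $\eta(a)=\theta a+\theta'\bmod1$, with $\theta,\theta'$ independent and uniform in $[0,1)$. Its values at distinct integers are uniform and pairwise independent. Moreover, $a+b=a'+b'$ implies $\eta(a)+\eta(b)\equiv\eta(a')+\eta(b')\pmod1$.

## 3 Sparse Graphs from Unique Sums.

Let $S$ be a set of integers. A pair $\{a,b\}$ from $S$, with $a=b$ allowed, is *unique in $S$* if no other such pair has the sum $a+b$. A graph with vertex set $S$ is a *unique-sum graph* if all its edges and all pairs $\{a,a\}$ are unique in $S$. This property passes to subgraphs.

**Lemma 3.1.** *There is a constant $C$ such that the following holds for every set $A$ of $k$ integers and every graph $G$ with at most $k/2^{C\sqrt{\log k}}$ vertices and edges.*

- *(a) Some unique-sum graph on a subset of $A$ has $G$ as a minor.*
- *(b) If $G$ has maximum degree at most three, then some unique-sum graph on a subset of $A$ is an odd subdivision of $G$.*

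*Proof.* **A model graph.** We use convexity as in Behrend's construction [Beh46]. Put $D=\lceil\sqrt{\log k}\rceil$. Let $q$ be the largest integer such that
$$192DqZ\le k,\qquad\text{where } Z=8Dq^2(2q)^D.$$
For large $k$ we have $2\le q\le2^D$, and maximality gives $q^D\ge k/2^{O(D)}$.

Let $\Gamma$ be the grid graph on $\{0,\dots,q-1\}^D$. The Cartesian product $\Gamma\,\square\,K_3$ has vertices $(v,\sigma)$ with $\sigma\in\{0,1,3\}$. Each of its edges changes either $v$ along a grid edge or $\sigma$. Give $(v,\sigma)$ the code
$$\kappa(v,\sigma)=\sum_{i=1}^Dv_i(2q)^{i-1}+(2q)^D\bigl(\|v\|^2+2Dq^2\sigma\bigr)<Z.$$
Adding two codes produces no carries, so their sum determines $v+v'$, $\|v\|^2+\|v'\|^2$ and $\sigma+\sigma'$. It therefore determines $\|v-v'\|$, the vector $v-v'$ modulo $2$, and the pair $\{\sigma,\sigma'\}$. If $\|v-v'\|\le1$, it also determines $\{v,v'\}$. For an edge or a repeated vertex we have $v=v'$ or $\sigma=\sigma'$, so no other pair of vertices has the same sum of codes.

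**Transfer to $A$.** Take a random hash $\eta$, and assign to each code $\kappa$ the interval
$$\Bigl[\frac{\kappa}{2Z},\frac{\kappa+1/2}{2Z}\Bigr)\subseteq[0,1/2).$$
By Chebyshev's inequality, $\eta(A)$ misses a given interval with probability at most $4Z/k$. Call $v$ *bad* if one of its three intervals is missed. Fix $\eta$ so that the fraction of bad grid vertices is at most $12Z/k\le1/(16Dq)$.

For every interval that is hit, choose one element of $A$ hashed into it. If $a$ and $b$ are chosen for the codes $\kappa$ and $\kappa'$, then $a+b$ determines $\eta(a)+\eta(b)\in[0,1)$. Hence it determines
$$\kappa+\kappa'=\lfloor2Z(\eta(a)+\eta(b))\rfloor.$$
So for every subgraph $\Gamma'\subseteq\Gamma$ without bad vertices, $\Gamma'\,\square\,K_3$ is realized as a unique-sum graph on a subset of $A$.

**Finding $G$.** The grid is a $1/q$-expander. To see this, join every ordered pair of vertices by correcting the coordinates in order. Each edge lies on at most $q^{D+1}$ of these paths, while a set $U$ with $|U|\le q^D/2$ separates at least $|U|q^D$ pairs.

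At most $q^{D-1}/8$ edges touch bad vertices. By Theorem 2.3(b), deleting them leaves a $1/(4q)$-expander $\Gamma'$ with at least $q^D/2$ vertices. It has no isolated vertices, so it has no bad ones. By Theorem 2.3(a), $\Gamma'$ contains all graphs of size $k/2^{O(D)}$ as minors. This proves (a).

For (b), first subdivide every edge of $G$ twice. A minor of maximum degree three is a topological minor. So $\Gamma'$ contains a subdivision of $G$ in which every path has an edge $vv'$ between two internal vertices. Place this subdivision in the layer $\sigma=0$. On each path of even length, replace that edge by
$$(v,0),\ (v,1),\ (v',1),\ (v',3),\ (v',0).$$
The paths remain internally disjoint, and all now have odd length. ∎

## 4 Rescaling the Exponents.

In this section $0$ is an exponent of multiplicity $W$, and $I$ is the set of positive exponents. Introduce variables $y_j$ for $j\in I$, and put $g(x)=\sum_{j\in I}y_jx^j$. Then
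$$m_\lambda=\Bigl[\prod_{j\in I}y_j^{w_j}\Bigr]\prod_{i=1}^n(1+g(x_i)).$$
For a polynomial $P$, let $P_i$ be its homogeneous component of degree $i$ in $y$. Define a linear functional on polynomials in $y$ by
$$\mathcal E[y^u]=\prod_{j\in I}(w_j)_{u_j}.$$
It is multiplicative on polynomials in disjoint sets of variables.

We first gain access to $\mathcal E$ by padding with ones. A similar device is used for matchings in [EW22].

**Lemma 4.1.** *Let $P=\prod_{l=1}^p(1+g(x_l))$ with $2p\le W$. Then $\mathcal E[P_i]\le_c m_\lambda$ for every $i$.*

*Proof.* Put $\ell=\sum_{j\in I}w_j$. For $0\le z\le p$, keep $x_1,\dots,x_p$, set $\ell+z$ further variables to $1$, and set the rest to $0$. By the multinomial theorem, $m_\lambda$ becomes
$$\frac{(\ell+z)!}{\prod_{j\in I}w_j!}\sum_{i=0}^p\frac{\mathcal E[P_i]}{(z+i)!}.$$
The matrix $(1/(z+i)!)_{0\le z,i\le p}$ is invertible, because $(z+p)!/(z+i)!$ is a polynomial in $z$ of degree exactly $p-i$. ∎

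Let $T=I\cup(I+I)$, so that $|T|\le2t^2$. Introduce variables $c_s$ for $s\in T$.

**Lemma 4.2.** *There is a polynomial $\Psi(c,y)$, homogeneous linear in $c$, with*
$$\Psi_0=0,\qquad\Psi_1=\sum_{j\in I}c_jy_j,\qquad\Psi_2=-\frac12\sum_{i,j\in I}c_{i+j}\,y_iy_j.$$
*For $P$ as in Lemma 4.1, it satisfies $\mathcal E[(P\Psi^\alpha)_i]\le_c m_\lambda$ whenever $2(p+4t^2\alpha)\le W$.*

*Proof.* Put $\xi_l=2^l$ for $1\le l\le|T|$. The matrix $(\xi_l^s)_{l,s}$ is an invertible Vandermonde matrix up to scaling. So there are linear forms $\gamma_l(c)$ with
$$s\sum_l\gamma_l\xi_l^s=c_s\qquad(s\in T).\tag{4.1}$$

Add $2|I|$ further points $\xi_l$, with $\gamma_l=0$, so that $\sum_l\xi_l^j=0$ for all $j\in I$. Such points exist for the following reason. The map sending $|I|$ points to these $|I|$ power sums has a nonzero Jacobian, so its image contains a nonempty Zariski-open set $O$. Since $O$ meets $v-O$ for every vector $v$, we have $O+O=\mathbb C^I$.

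Define
$$U(\tau)=\prod_l\bigl(1+g(\xi_l(1+\tau\gamma_l))\bigr),\qquad\Psi=U'(0).$$
The product has at most $4t^2$ factors, and
$$\Psi=U(0)\sum_l\gamma_l\,\bigl(x\partial_x\log(1+g(x))\bigr)\big|_{x=\xi_l}.$$
By the choice of the added points, $U(0)$ is $1$ plus terms of degree at least two in $y$. Expanding $\log(1+g)=g-g^2/2+\cdots$ and using (4.1) gives the stated components.

Finally, $\Psi^\alpha=[\tau^\alpha](U(\tau)-U(0))^\alpha$. By the binomial theorem, $P\cdot(U(\tau)-U(0))^\alpha$ is a linear combination of $\alpha+1$ products, each with at most $p+4t^2\alpha$ factors of the form $1+g(\cdot)$. Apply Lemmas 4.1 and 2.1(a). ∎

The next lemma converts the linear part of $\Psi$ into a rescaling of the variables $y_j$.

**Lemma 4.3 (Rescaling).** *Let $p,e\ge0$ satisfy $W\ge2p+24et^3$, and put*
$$R=[\epsilon^e]\ \prod_{l=1}^p(1+\epsilon g(x_l))\cdot\exp\Bigl(\sum_{i\ge2}\epsilon^{i-1}\Psi_i\Bigr).$$
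*Then $R$ has degree at most $2e$ in $y$, so*
$$\widehat R=\prod_{j\in I}(1+c_j)^{2e}\cdot\mathcal E\Bigl[R\big|_{y_j\leftarrow y_j/(1+c_j)}\Bigr]$$
*is a polynomial in $x$ and $c$. It satisfies $\widehat R\le_c m_\lambda$.*

*Proof.* Let $R(z)$ be defined like $R$, with the argument of $\exp$ multiplied by $z$. Since $i\le2(i-1)$ for $i\ge2$, we can write $R(z)=\sum_{|u|\le2e}r_u(z)y^u$, where $\deg_zr_u\le e$. Consider the formal power series
$$\Theta(z)=\sum_{\alpha\ge0}\frac{z^\alpha}{\alpha!}\,\mathcal E[(P\Psi^\alpha)_{\alpha+e}].$$
We have $(P\Psi^\alpha)_{\alpha+e}=[\epsilon^e]\,P(\epsilon y)(\Psi(\epsilon y)/\epsilon)^\alpha$, and hence $\Theta(z)=\mathcal E[\exp(z\Psi_1)R(z)]$. The identity $(w)_{u+i}=(w)_u(w-u)_i$ and the binomial theorem give
$$\mathcal E[\exp(z\Psi_1)y^u]=\prod_{j\in I}(w_j)_{u_j}(1+zc_j)^{w_j-u_j}.$$
Therefore
$$\Theta(z)\prod_{j\in I}(1+zc_j)^{2e-w_j}=\sum_{|u|\le2e}r_u(z)\prod_{j\in I}(w_j)_{u_j}(1+zc_j)^{2e-u_j}.\tag{4.2}$$

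The right side is a polynomial in $z$ of degree at most $e+2et\le3et$, and its value at $z=1$ is $\widehat R$. So it suffices to compute the left side modulo $z^{3et+1}$. Lemma 4.2 supplies the coefficients of $\Theta$ for $\alpha\le3et$, because $2(p+12et^3)\le W$. The other factors are explicit binomial series. ∎

## 5 Hardness from Small Multiplicities.

**Lemma 5.1.** *There is a constant $C$ with the following property. Suppose that $k$ exponents of $\lambda$ have multiplicity at most $w$, and that $n\ge12t^5w$. Then $\operatorname{PerfMatch}(G)\le_c m_\lambda$ for every graph $G$ with at most $k/2^{C\sqrt{\log k}}$ edges.*

*Proof.* **Choosing exponents.** Some exponent has multiplicity $W\ge n/t\ge12t^4w$. At least $k/2$ of the given exponents lie on one side of it. By Lemma 2.2, we may assume that this exponent is $0$ and that those $k/2$ are positive.

Among them, either $k/4$ have multiplicity one, or $k/4$ have multiplicity at least two. Within that class choose a sum-free set of size at least $k/12$. By Section 2.2 and Lemma 3.1(b), we may assume that $G$ is a unique-sum graph on a subset $S$ of this set.

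**A quadratic form.** Put
$$Q=\sum_{ab\in E(G)}X_{ab}y_ay_b+\sum_{a\in S}X_{aa}y_a^2.$$
For each $e\le tw/2$, apply Lemma 4.3 with $p=0$ and substitute
$$c_a=\delta-1\ \ (a\in S),\qquad c_{a+b}=-X_{ab}\ \ (ab\in E(G)),\qquad c_{2a}=-2X_{aa}\ \ (a\in S).$$
Set all other $c_s$ to zero. Since $S$ is sum-free and $G$ has unique sums, these assignments are consistent. For the same reasons, $\Psi_2$ becomes $Q$ when $y_j=0$ for all $j\notin S$.

A monomial $y^u$ of $R$ contributes to $\widehat R$ a multiple of $\delta^{2e|S|-\sum_{a\in S}u_a}$. This exponent is smallest when $y^u$ has degree $2e$ and involves only $S$. The degree-$2e$ component of $R$ is $\Psi_2^e/e!$. Hence
$$[\delta^{2e|S|-2e}]\,\widehat R=\prod_{j\in I\setminus S}(1+c_j)^{2e}\cdot\frac{\mathcal E[Q^e]}{e!}.$$
The product has constant term $1$ in $X$, so the component of degree $e$ in $X$ is $\mathcal E[Q^e]/e!$. We have $\mathcal E[Q^e]=0$ for $2e>tw$. Summing over $e$ therefore gives $\mathcal E[\exp Q]\le_c m_\lambda$.

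**Using each vertex once.** We adapt the isolation weights of [BCDJ26]. Let $h_u(\theta)=\sum_i(u)_{2i}\theta^i/i!$. Then $h_0=h_1=1$ and
$$h_u=h_{u-1}+2(u-1)\theta h_{u-2}.$$
For $u\ge2$, the polynomial $h_u$ is nonconstant and has a nonzero root. This is not a root of $h_{u-1}$, since otherwise the recurrence would make it a root of $h_0$.

Set $X_{aa}=\theta_a$, where $\theta_a$ is such a root for $u=w_a$ if $w_a\ge2$, and $\theta_a=0$ if $w_a=1$. Take the component of $\mathcal E[\exp Q]$ of degree $|S|/2$ in the edge variables. Its monomials are multisets of edges whose vertex degrees sum to $|S|$. A vertex $a$ of degree $i$ contributes the factor
$$\mathcal E[y_a^i\exp(\theta_ay_a^2)]=(w_a)_i\,h_{w_a-i}(\theta_a),$$
which is read as zero for $i>w_a$.

If all $w_a$ equal one, this factor vanishes for $i\ge2$. If all $w_a$ are at least two, it vanishes for $i=0$. In either case a monomial survives only if every degree is one, and the factor for $i=1$ is nonzero. The component is thus a nonzero multiple of $\operatorname{PerfMatch}(G)$. ∎

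## 6 Hardness from Large Multiplicities.

For an integer quadratic form $Q$ in variables $(y_a)_{a\in S}$ and an integer $B\ge1$, define
$$Z_{Q,B}=\sum_{\substack{\sigma\in\{0,\dots,B\}^S\\Q(\sigma)=0}}\ \prod_{a\in S}X_{a,\sigma_a}.$$

**Lemma 6.1.** *Let $k$ be large, and suppose that $k$ exponents of $\lambda$ have multiplicity at least $200t^6B^3$. Then there is a set $A$ of $\Omega(k)$ integers such that $Z_{Q,B}\le_c m_\lambda$ whenever*

- *$S\subseteq A$,*
- *the coefficients of $Q$ have absolute value at most $B$, and*
- *$\{a,b\}$ is unique in $S$ for every monomial $y_ay_b$ of $Q$.*

*Proof.* **Choosing exponents.** Let $\Delta$ be the distance between the least and the greatest of the $k$ exponents. At least $k/2$ of them have distance in $[\Delta/2,\Delta]$ from one of these two ends. Since $1.2^4>2$, at least $k/8$ of these distances lie within a factor $1.2$ of each other. By Lemma 2.2, we may therefore assume the following for some integer $M$:

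- the exponent $0$ has multiplicity $W\ge200t^6B^3$;
- all exponents are at most $1.2M$;
- at least $k/8$ exponents in $[M,1.2M]$ have multiplicity at least $200t^6B^3$.

This interval contains two integers, so $M\ge5$.

Sort the exponents of the last item and group them into disjoint consecutive pairs $(a,a')$. For a random hash $\eta$, keep a pair if $\eta(a)\in[0,1/8)$ and $\eta(a')\in[1/4,1/2)$. For some $\eta$, at least a $1/32$ fraction of the pairs is kept. Let $A$ and $A'$ consist of the first and the second members of the kept pairs.

Two hash values from $A$ add up to a number in $[0,1/4)$. A value from $A'$ and a value from $A\cup A'$ add up to a number in $[1/4,1)$. Hence a pair that is unique in $S\subseteq A$ remains unique in
$$J=S\cup\{a':a\in S\}.$$

**A degeneration.** Put $\rho=t^2B^3$, $r=4\rho$ and $p=r|S|$. Fix $0\le\beta\le2\rho$ and put $e=p+\beta$. Then $e\le6\rho t$, so $2p+24et^3\le152\rho t^4\le W$, and Lemma 4.3 applies. Define
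$$\pi_j=\begin{cases}j^2&j\in J,\\2M^2-1&j\in I\setminus J.\end{cases}$$
All $\pi_j$ lie in $[M^2,2M^2-1]$, and $\pi_j\le1.44M^2$ for $j\in J$.

Write $Q=\sum_{a,b\in S}q_{ab}y_ay_b$ with $q_{ab}=q_{ba}$, and make the following substitutions in $\widehat R$.

- Set $c_j=\delta^{-\pi_j}-1$ for $j\in I$.
- Set $c_{a+b}=-2q_{ab}\,\delta^{-\pi_a-\pi_b}$ whenever $q_{ab}\ne0$. Distinct pairs have distinct sums, and these sums lie outside $I$ because they are at least $2M$.
- Set all other $c_s$ to zero.
- Index the $p$ variables $x_l$ by pairs $(a,i)\in S\times[r]$, and set $x_{a,i}=\delta^{-a-a'}\zeta_{a,i}$ with new variables $\zeta_{a,i}$.

The rescaling in Lemma 4.3 is now $y_j\leftarrow\delta^{\pi_j}y_j$, and the prefactor is a power of $\delta$. We determine the lowest-order term in $\delta$.

First, the argument of the exponential becomes $\epsilon Q+O(\delta)$. Since $\Psi$ is linear in $c$, there are three kinds of terms to check.

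1. A term with $c_j$, $j\in I$, has degree at least two in $y$. Its order is at least $2M^2-(2M^2-1)>0$.
2. A term with $c_{a+b}$ and degree at least three in $y$ has order at least $3M^2-2.88M^2>0$.
3. A quadratic term $c_{a+b}y_iy_j$ has $i+j=a+b$. If $i$ or $j$ lies outside $J$, its order is at least $3M^2-1-2.88M^2>0$. Otherwise $\{i,j\}=\{a,b\}$ by uniqueness, and these terms add up to $\epsilon Q$.

Second, consider $\delta^{aa'}(1+\epsilon g(x_{a,i}))$. Its constant term has order $aa'>0$. After rescaling, $y_j$ occurs with order
$$(\pi_j-j^2)+(j-a)(j-a').$$
This is zero for $j\in\{a,a'\}$. It is positive for every other $j\in J$, because no element of $J$ lies between $a$ and $a'$. For $j\notin J$, it is at least $2M^2-1-1.44M^2-0.01M^2>0$. Thus this factor equals
$$\epsilon\bigl(\zeta_{a,i}^{a}y_a+\zeta_{a,i}^{a'}y_{a'}\bigr)+O(\delta).$$

Since $e=p+\beta$, extracting the lowest coefficient in $\delta$ by Lemma 2.1(a) gives
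$$\mathcal E\Bigl[Q^\beta\prod_{a\in S}\prod_{i=1}^r\bigl(\zeta_{a,i}^{a}y_a+\zeta_{a,i}^{a'}y_{a'}\bigr)\Bigr]\le_c m_\lambda.\tag{6.1}$$

**From binary forms to sums.** Multiply the product belonging to $a$ by one more variable $\zeta_{a,0}$. As $\zeta_{a,0},\dots,\zeta_{a,r}$ vary, we obtain every form
$$\Phi_a=\sum_{i=0}^r\varphi_{a,i}\,y_a^iy_{a'}^{r-i}$$
whose first and last coefficients are nonzero. So the map $\zeta\mapsto\varphi$ has dense image. By (6.1) and Lemma 2.1(c), the polynomial $\mathcal E[Q^\beta\prod_a\Phi_a]$ in the variables $\varphi_{a,i}$ reduces to $m_\lambda$.

For $0\le u\le r$ we have
$$\mathcal E[y_a^u\Phi_a]=\sum_{i=0}^r(w_a)_u\,(w_a-u)_i\,(w_{a'})_{r-i}\,\varphi_{a,i}.$$
This linear system is invertible: the outer factors are nonzero because $w_a,w_{a'}\ge r$, and $(w_a-u)_i$ is a polynomial in $u$ of degree exactly $i$. We can therefore substitute linear forms in $X$ for the $\varphi_{a,i}$ so that
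$$\mathcal E[y_a^u\Phi_a]=\sum_{s=0}^BX_{a,s}\,s^u\qquad(0\le u\le r).$$
Since $\deg Q^\beta\le r$, multiplicativity of $\mathcal E$ yields
$$\mathcal E\Bigl[Q^\beta\prod_a\Phi_a\Bigr]=\sum_{\sigma\in\{0,\dots,B\}^S}Q(\sigma)^\beta\prod_aX_{a,\sigma_a}.\tag{6.2}$$

Each $Q(\sigma)$ is an integer of absolute value at most $\rho$. Hence $\prod_{i=1}^\rho(1-Q(\sigma)^2/i^2)$ is the indicator of $Q(\sigma)=0$. It follows that $Z_{Q,B}$ is a linear combination of the polynomials (6.2) for $0\le\beta\le2\rho$. ∎

*Proof of Theorem 1.4.* Let $F'$ be obtained from $F$ by adding, for each edge $f=uv$, a vertex $f$ adjacent to $u$ and $v$. All mixed terms of
$$Q_0=\sum_{f=uv\in E(F)}(y_f-y_u-Ny_v)^2$$
are edges of $F'$. Take $A$ from Lemma 6.1, for a bound $B=(tN)^{O(1)}$ fixed below. By Lemma 3.1(a), $F'$ is a minor of a unique-sum graph $\Gamma$ on a subset of $A$. Let $S$ be the union of the branch sets, and choose a root in each branch set.

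Obtain $Q_1$ from $Q_0$ by moving each square to the corresponding root, and each mixed term to an edge of $\Gamma$ between the corresponding branch sets. Let $Q_2=\sum(y_a-y_b)^2$, summed over the edges of $\Gamma$ inside branch sets. Let $\Lambda$ be one more than the maximum of $|Q_1|$ on $\{0,\dots,N^2-1\}^S$, and put $Q=Q_1+\Lambda Q_2$.

On this box, $Q$ vanishes exactly when $Q_1=Q_2=0$. That is, the values are constant on branch sets and satisfy $y_f=y_u+Ny_v$ for every edge $f=uv$. The coefficients of $Q$ are bounded by some $B=(tN)^{O(1)}$ with $B\ge N^2$. For a large enough constant $C$, Lemma 6.1 gives $Z_{Q,B}\le_c m_\lambda$.

It remains to specialize $Z_{Q,B}$. Set $X_{a,s}=0$ for $s\ge N^2$. At the root of a vertex of $F$, also set $X_{a,s}=0$ for $s\ge N$. At the root of $f$, set $X_{a,i+Nj}=X_{f,i,j}$ for $0\le i,j<N$. Set all remaining variables to $1$. The result is $\operatorname{CSP}_{F,N}$. ∎

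*Proof of Corollary 1.5.* Bounded $t$ gives $2^H\le(n+1)^t=n^{O(1)}$, so Proposition 1.2 applies.

For hardness we use the generating polynomial of $\kappa$-cliques on $N$ vertices, which is $\mathsf{VW}[1]$-complete [BE19]. It is a specialization of $\operatorname{CSP}_{K_\kappa,N}$: give weight zero to assignments that are not increasing, and absorb each vertex weight into one incident edge. By Theorem 1.4, it reduces to any $m_\lambda$ with at least $k(\kappa)$ exponents of multiplicity at least $(tN)^C$, where $k(\kappa)$ depends only on $\kappa$.

For part 1, fix a set in $\mathcal A$ of size $t\ge k(\kappa)$ and give each element multiplicity $\lceil(tN)^C\rceil$. For part 2, use $f_\nu$ with $\nu=\max\{\nu_0(\kappa),\lceil N^{2C/\varepsilon}\rceil\}$, where $\nu_0(\kappa)$ is sufficiently large. In both cases $n+d$ is at most $N^{O(1)}$ times a function of $\kappa$. The excluded circuits would thus place the clique polynomial in $\mathsf{VFPT}$. ∎

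## 7 Sparse Permanents to Monomial Symmetric Polynomials.

We pack a large graph into a small constraint graph by routing. Beneš networks are used for this purpose in [CDNW24].

**Lemma 7.1.** *There is a constant $c>0$ such that the following holds for every bipartite graph $G$ with at most $cKb$ edges. The polynomial $\operatorname{PerfMatch}(G)$ is obtained from $\operatorname{CSP}_{\operatorname{Ben}_K,8^b}$ by substituting zeros and monomials of degree at most $3b$.*

*Proof.* Split vertices, add disjoint edges of weight one, and add edges of weight zero. This turns $G$ into a cubic bipartite multigraph with $Kb$ vertices on each side. Divide each side into $K$ groups of size $b$.

Contracting the groups gives a $3b$-regular bipartite multigraph. By Kőnig's theorem, it decomposes into $3b$ perfect matchings. Route each matching through $\operatorname{Ben}_K$ by Theorem 2.5. Every node then lies on exactly one path from each of the $3b$ routings.

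Read the value of a node as $3b$ bits, where bit $i$ tells whether the edge routed through it in routing $i$ is selected. Each network edge requires its ends to agree in bit $i$ whenever routing $i$ uses it. The assignments meeting these requirements correspond bijectively to edge subsets of $G$.

A node in the first or last layer sees all edges at its group. Require that the selected edges cover each vertex of the group exactly once. In the first layer, also multiply by the weights of the selected edges. These conditions and weights can be absorbed into one incident network edge. ∎

*Proof of Theorem 1.1.* Graphs with $O(\log(n+1))$ edges need no oracle, so we may assume $t\ge2$. Let $C_1$ be an integer constant for Theorem 1.4, and put $C_0=8C_1+9$.

Suppose first that $n\ge t^{C_0}$. Call an exponent *heavy* if its multiplicity is at least $t^{8C_1}$, and *light* otherwise.

If the light exponents contribute at least $H/2$ to $H$, there are $\Omega(H/\log t)$ of them. Lemma 5.1 with $w=t^{8C_1}$ then handles all graphs with $H/2^{O(\sqrt{\log t})}$ edges.

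Otherwise, order the heavy multiplicities as $w_{(1)}\ge w_{(2)}\ge\cdots$. Since $\sum_{k\le t}1/k\le1+\ln t$, some index $k$ satisfies
$$k\log(w_{(k)}+1)\ge\frac{H}{2(1+\ln t)}.$$
If $k$ is bounded by a constant, then $G$ has $O(\log n)$ edges and we are done. Otherwise, choose a power of two $K\ge k/2^{O(\sqrt{\log k})}$ such that $\operatorname{Ben}_K$ meets the edge bound of Theorem 1.4. Put
$$b=\bigl\lfloor\log_8\bigl(w_{(k)}^{1/C_1}/t\bigr)\bigr\rfloor.$$
Then $(t\cdot8^b)^{C_1}\le w_{(k)}$, and heaviness gives $b=\Omega(\log w_{(k)})$. Theorem 1.4 and Lemma 7.1 handle all bipartite graphs with $cKb\ge H/2^{O(\sqrt{\log t})}$ edges.

Finally, suppose that $d\le n<t^{C_0}$. In terms of power sums, $m_\lambda=f(p_1,\dots,p_d)$ for a polynomial $f$ that does not depend on the number of variables. The map $(p_1,\dots,p_n)$ has dense image, so $f\le_c m_\lambda$ by Lemma 2.1(c). Hence the polynomial of $\lambda$ in $(t+1)^{C_0}$ variables reduces to $m_\lambda$. Adding zeros does not decrease $H$ and adds at most one exponent, so the first case applies. A large enough $C\ge C_0$ covers all cases. ∎

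*Proof of Corollary 1.3.* Since $t\le H$, we have $H/2^{C\sqrt{\log t}}\ge H^{1-o(1)}$. Theorem 1.1 and the hypothesis give the lower bound. For a $p$-family we have $\log(n+d)=O(\log\nu)$, so the remaining claims follow from this bound and Proposition 1.2. ∎

## 8 Conclusion and Open Problems.

For $n\ge\min\{d,t^C\}$, and under the Sparse Permanent Hypothesis, the multiplicities determine the complexity of $m_\lambda$ up to polynomial factors and a power $1-o(1)$ in the exponent. At this precision the values of the parts play no role. Two cases are not settled here.

**The threshold.** Corollary 1.3 does not decide membership in $\mathsf{VP}$ when $H$ lies between $\omega(\log\nu)$ and $\log^{1+o(1)}\nu$. Corollary 1.5 decides it when unboundedly many multiplicities are polynomially large. Can the factor $2^{C\sqrt{\log t}}$ be replaced by a power of $\log t$?

**Very few variables.** Lemma 4.3 needs one exponent of multiplicity polynomial in $t$. It therefore does not apply to the Vandermonde permanent, where $n=t=H$. Does that polynomial require circuits of size $2^{n^{1-o(1)}}$ under the same hypothesis?

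## A Omitted Proofs.

*Proof of Proposition 1.2.* For a sub-multiset $\mu$ of the padded partition with $i$ entries, let $f_\mu$ be its monomial symmetric polynomial in $x_1,\dots,x_i$. Then $f_\mu=\sum_jx_i^jf_{\mu\setminus j}$, where $j$ ranges over the distinct entries of $\mu$ and one copy of $j$ is removed. There are $2^H$ sub-multisets, and each costs polynomially many gates. ∎

*Proof of Lemma 2.1.* Part (a) is interpolation at nonzero values of $\delta$.

For (b) and (c), let $D=\deg f$. It suffices to compute, for some point $a$, a polynomial of polynomial degree that agrees with $f(a+Y)$ up to degree $D$ in $Y$. Part (a) then removes the higher terms.

For (b), take $a=(1,\dots,1)$ and replace each $1/(1+Y_i)$ by its geometric series truncated at degree $D$.

For (c), choose a point $\xi$ where the Jacobian $J$ of $q$ is invertible, and put $a=q(\xi)$. Define $\psi_0=\xi$ and
$$\psi_{i+1}=\psi_i-J^{-1}\bigl(q(\psi_i)-a-Y\bigr).$$
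By induction and Taylor expansion, $q(\psi_i)$ agrees with $a+Y$ up to degree $i$. Computing homogeneous components gate by gate gives a polynomial-size circuit for the truncation $\psi$ of $\psi_D$ at degree $D$. Then $f'(\psi)$ is the required polynomial. ∎

## B The Sparse Permanent Hypothesis.

**Proposition B.1.** *Assume the generalized Riemann hypothesis. Suppose that, for every $\varepsilon>0$ and all large $m$, counting the satisfying assignments of 3-CNF formulas with $m$ clauses requires Boolean circuits of size $2^{m^{1-\varepsilon}}$. Then the Sparse Permanent Hypothesis holds.*

*Proof.* The proof of [DHM+14, Theorem 1.3(i)] reduces this counting problem in polynomial time to the permanent of a $\{-1,0,1\}$-matrix with $O(m)$ nonzero entries. As in Lemma 7.1, we view the matrix as a weighted cubic bipartite multigraph with $K=O(m)$ vertices on each side, where $K$ is a power of two.

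Build a bipartite graph $G_K$ from three copies of $\operatorname{Ben}_K$. Identify their first layers, and join the three copies of each last-layer node to a new vertex. Then $G_K$ has $O(m\log m)$ edges.

Decompose the multigraph into three perfect matchings and route one through each copy. The routes form an odd subdivision of the multigraph that spans $G_K$. So the required permanent is a value of $\operatorname{PerfMatch}(G_K)$ at an efficiently computable point with coordinates in $\{-1,0,1\}$.

Suppose that this polynomial has a circuit of size $s\ge|E(G_K)|$. Replace the circuit's constants by unknowns and compare coefficients. This gives a system of integer equations in at most $s$ unknowns, with degrees and coefficient bit lengths $2^{O(s)}$, that is solvable over $\mathbb C$. Under the generalized Riemann hypothesis, such a system is solvable modulo a prime $p$ with $2^{s+1}<p\le2^{s^{O(1)}}$ [Bür00, Theorem 4.1].

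The values we need have absolute value at most $2^s$. Evaluating the circuit modulo $p$ therefore computes them with $s^{O(1)}$ Boolean gates. Hence $s\ge2^{m^{1-o(1)}}$, which proves the hypothesis. ∎
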